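# Debye-Waller factor in He→Cu(001) and other atom-surface collisions beyond the exponentiated Born approximation: the role of nonlinear coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations of the Debye-Waller factor (DWF) in atom-surface scattering usually linearize the interaction in the lattice displacements and neglect correlations between successive phonon exchanges. We remove both approximations for slow collisions with a flat three-dimensional harmonic crystal. To all orders in the displacements, the Debye-Waller exponent is the imaginary part of the action in a complex potential, whose dependence on the long-wavelength phonons is fixed by translational invariance. For every static potential, the full coupling divides the $T_s^n$ term generated by these phonons in the linear-coupling model by $2n-1$. Nonlinear coupling thus cancels four fifths of the first correlation correction. We sum the series in elementary functions for the exponential potential and give the leading corrections in closed form for the Morse potential with both components vibrating. The momentum cut-off $Q_c$ enters only through small corrections. For the exponential potential we also obtain the recoil and $T_s^3$ terms at arbitrary collision time. He→Cu(001) collisions lie between the slow and impulsive limits, and for them we estimate corrections of a few per cent at room temperature.

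## 1. Introduction

The thermal attenuation of the specular beam, $I_0/I_{in}=\exp(-2W)$, is one of the few absolute quantities measured in He atom scattering (HAS). It therefore tests the projectile-surface interaction more severely than relative phonon intensities do. For impulsive collisions the exponent takes the form derived by Weare [1] and by Levi and Suhl [2],

$$2W=4k_z^2\sigma^2, \tag{1}$$

where $\hbar k_z$ is the normal momentum of the projectile and $\sigma^2$ is the mean square vertical displacement of the surface. At thermal energies the collision is not impulsive, and Eq. (1) is unreliable.

The standard replacement is the exponentiated Born approximation (EBA), in which $2W$ is the total one-phonon probability in the distorted wave Born approximation [3]. Šiber and Gumhalter [4] applied it to the Cu(001) data of Ref. [5]. They found that a Morse potential whose repulsive and attractive parts both vibrate reproduces the data without fitting. An exponential potential, or a Morse potential with only the repulsion vibrating, did so only when the lateral momentum cut-off $Q_c$ was adjusted. These conclusions rest on linear coupling and on uncorrelated phonon exchange.

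The two assumptions have been examined in restricted settings. Armand, Manson and Jayanthi [6] constructed a resummation starting from the one- and two-phonon terms of the scattering matrix. Coupled-channel calculations with the full nonlinear interaction were made for a single oscillator in one dimension [7,8], and the EBA was found to agree well with them on a cold surface [8]. Their extension to three dimensions was limited to linear coupling and two phonons [9]. Recent theories that relate the DWF to the electron-phonon interaction keep an exponent linear in the phonon occupation numbers [10,11].

The work closest to ours concerns slow, heavy projectiles. Burke and Kohn [12] studied this limit at low temperature and showed that the DWF stays finite at $T_s=0$. Flatté and Kohn [13] obtained the exact long-wavelength one-phonon amplitudes, and the validity of the trajectory approximation was analysed in Ref. [14]. Semiclassical predictions were compared with Ne, Ar and Kr scattering from Cu(111) in Ref. [15]. The slow-collision exponent linear in $T_s$ is known from this line of work and from Ref. [2]. To our knowledge, the higher orders have not been summed with both the nonlinear coupling and the correlations retained.

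We carry out this summation in Sec. 2. In Sec. 3 we apply it to the three potentials of Ref. [4] and then consider collisions of finite duration.

## 2. The effective atom-surface potential and the DWF

We consider a projectile of mass $m$ at $\mathbf r=(\boldsymbol\rho,z)$ and a semi-infinite harmonic crystal at temperature $T_s$. Their interaction $V(\mathbf r,\{\mathbf u_l\})$ is smooth, has derivatives summable over the lattice sites, and is kept to all orders in the displacements $\mathbf u_l$. Like any sum of pair potentials, it is unchanged by a common translation:

$$V(\mathbf r+\mathbf d,\{\mathbf u_l+\mathbf d\})=V(\mathbf r,\{\mathbf u_l\}). \tag{2}$$

As in Ref. [4], the surface is flat, so terms with nonzero reciprocal lattice vectors are dropped. The static potential $U(z)$ may have a well. We assume that it has a single simple turning point at the normal energy $E=E_i\cos^2\theta_i=p_0^2/2m$. We also assume that the lateral velocity $\mathbf v$ is below the smallest phase velocity $c_{min}$ of the phonons that couple to the projectile.

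By a slow collision we mean the limit $m\to\infty$ at fixed $E$, $\mathbf v$ and $T_s>0$. The collision time then grows as $\lambda\propto m^{1/2}$.

The DWF is $|A|^2$, where $A$ is the thermal average of the specular amplitude. In path integral form [16],

$$A=\int\!\mathcal D\mathbf r\;e^{\frac i\hbar\int\frac m2\dot{\mathbf r}^2dt}\,\mathcal F[\mathbf r],\qquad \mathcal F[\mathbf r]=\Big\langle\mathrm T\,e^{-\frac i\hbar\int V(\mathbf r(t),\mathbf u(t))dt}\Big\rangle . \tag{3}$$

By Wick's theorem, $\ln\mathcal F$ is the sum of connected diagrams. The vertices are the derivatives $-iV_{ab\ldots}/\hbar$ with respect to the displacements, where each index labels a site and a direction. The lines are $C_{ab}(t)=\langle\mathrm T\,u_a(t)u_b(0)\rangle$. We write $C=-i\hbar X$, with

$$X(\mathbf Q,\omega)=\chi'(\mathbf Q,\omega)+i\coth\!\Big(\frac{\hbar\omega}{2k_BT_s}\Big)\chi''(\mathbf Q,\omega). \tag{4}$$

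Here $\chi'$ and $\chi''$ are the reactive and absorptive parts of the lattice response. In the frame of the projectile a phonon has frequency $\Omega=\omega-\mathbf Q\cdot\mathbf v$. After integration over $\mathbf Q$, we take $X$ to be integrable in $\Omega$ and bounded, apart from logarithmic singularities at band edges.

On a slow path $z(t)=\tilde z(t/\lambda)$, each vertex injects a frequency of order $1/\lambda$. We call a line a *bridge* if cutting it disconnects the diagram. Every other line lies on a loop. Loop integrals are continuous in the injected frequencies, which can therefore be set to zero in them.

A bridge carries only a sum $\Omega$ of injected frequencies. If the two parts it joins have lateral form factors $\mathbf f_1$ and $\mathbf f_2$, it contributes

$$\int\frac{d^2Q}{(2\pi)^2}\,\mathbf f_1^\dagger(\mathbf Q)\,X(\mathbf Q,\Omega+\mathbf Q\cdot\mathbf v)\,\mathbf f_2(\mathbf Q).$$

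As $\Omega\to0$, the reactive part tends to a real static compliance $\chi_{ab}$. The absorptive part requires $|\omega|\ge c_{min}Q$, and so comes from the disc $Q\le|\Omega|/(c_{min}-v)$.

In this shrinking disc elasticity theory applies, and $\chi''$ is homogeneous of degree $-1$ in $(\mathbf Q,\omega)$. The thermal factor becomes $2k_BT_s/\hbar\omega$. The integrand thus has degree $-2$, and the integral has a finite limit in which the form factors are taken at $\mathbf Q=0$.

A $\mathbf Q=0$ displacement is a rigid translation, and a rigid lateral translation of a flat surface has no effect. Let $n_a$ denote a unit vertical displacement of all the atoms. Every bridge then becomes

$$\chi_{ab}+is\,n_an_b,\qquad s=\frac{2k_BT_s}{\hbar}\lim_{\Omega\to0}\int\frac{d^2Q}{(2\pi)^2}\,\frac{\chi''_{zz}(\mathbf Q,\omega)}{\omega}\bigg|_{\omega=\Omega+\mathbf Q\cdot\mathbf v}. \tag{5}$$

The constant $s$ is proportional to $T_s$. It depends on $\mathbf v$, the density and the elastic constants, but not on $V$.

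In the Debye model with sound velocity $c$, the classical displacement spectrum is flat. A mode travelling at angle $\vartheta$ to $\mathbf v$ is seen at frequency $\omega[1-(v/c)\cos\vartheta]$. Averaging the Jacobian over directions gives

$$s=\frac{3\pi k_BT_s}{\hbar M_{crys}\omega_D^3}\,\frac{\operatorname{artanh}(v/c)}{v/c}. \tag{6}$$

Each diagram is now local in time, so that

$$\ln\mathcal F=-\frac i\hbar\int V_{\rm eff}(z(t),s)\,dt+o(\lambda). \tag{7}$$

To sum the diagrams, we regard $s$ on the bridges as an independent variable and hold the lines on loops fixed. Differentiation with respect to $s$ cuts one bridge and replaces it by $\hbar\,n_an_b$. This leaves an unordered pair of connected diagrams, each with one leg contracted with $n_a$.

The sum of all such one-leg diagrams is the derivative of $-iV_{\rm eff}/\hbar$ under a rigid vertical shift of the crystal. By Eq. (2), this derivative equals $i\,\partial_zV_{\rm eff}/\hbar$. Hence $-i\,\partial_sV_{\rm eff}/\hbar=\tfrac12\hbar\,(i\,\partial_zV_{\rm eff}/\hbar)^2$, or

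$$\partial_sV_{\rm eff}=-\frac i2\,(\partial_zV_{\rm eff})^2 . \tag{8}$$

Cutting a line to obtain a Hamilton-Jacobi equation is a standard device in field theory [17]. Here translational invariance closes the equation in the single variable $z$. With $\mathcal V(z)=V_{\rm eff}(z,0)$, the solution by characteristics is

$$z=x+is\,\mathcal V'(x),\qquad V_{\rm eff}=\mathcal V(x)+\frac{is}2\,\mathcal V'(x)^2 . \tag{9}$$

Indeed, Eq. (9) implies $dV_{\rm eff}=\mathcal V'dz-\frac i2\mathcal V'^2ds$.

The kinetic action and the action in Eq. (7) are both proportional to $\lambda$, so the path integral is evaluated by stationary phase. The mean square fluctuation of $z$ is of order $\hbar\lambda/m\propto1/\lambda$. Loops containing a projectile line are therefore smaller by $1/\lambda$, and the lateral velocity changes only by $O(1/m)$. We arrive at our main result:

$$\boxed{\;2W=\frac2\hbar\,\mathrm{Im}\,\mathcal S+o(m^{1/2}),\qquad \mathcal S=\oint\sqrt{2m\Big[E-\mathcal V-\frac{is}2\mathcal V'^2\Big]}\;\big(1+is\,\mathcal V''\big)\,dx\;} \tag{10}$$

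The contour comes from infinity, encircles the turning point and returns. The divergent free-flight phase is real and is omitted. Equation (10) holds in every order of the expansion in the displacements.

The initial potential $\mathcal V$ contains the static compliance and the loops. Its first terms are

$$\mathcal V=\langle V\rangle-\frac12V_a\chi_{ab}V_b-\frac i{4\hbar}\int dt\;V_{ab}V_{cd}\,C_{ac}(t)C_{bd}(t)+\dots \tag{11}$$

They describe thermal averaging, relaxation of the lattice under the projectile, and simultaneous two-phonon exchange. The last of these also broadens optical zero-phonon lines [18].

For a repulsion of range $1/\beta$, a noise bridge, a static bridge and a loop introduce, respectively, the factors

$$g=\beta^2Es,\qquad \mu=\beta^2E\chi_0,\qquad \beta^2\sigma^2, \tag{12}$$

where $\chi_0$ is the local compliance. In the classical Debye model with $v=0$ we have $\chi_0=3/M_{crys}\omega_D^2$ and $\sigma^2=k_BT_s\chi_0$. It follows that $\mu=g\hbar\omega_D/\pi k_BT_s$ and $\beta^2\sigma^2=g\hbar\omega_D/\pi E$.

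For Cu, $\hbar\omega_D/\pi\approx8$ meV. When $E$ and $k_BT_s$ are large on this scale, $g$ is the dominant parameter and $\mathcal V$ may be replaced by $U$. We make this replacement first and then restore the other terms perturbatively.

Let $p=\sqrt{2m(E-U)}$, and define the moments of the force along the unperturbed trajectory,

$$J_n(E)=\int U'(z(t))^{2n}dt=\oint U'^{2n}\,\partial_Ep\,dx .$$

Expanding Eq. (10), we find the term of order $s^n$:

$$\frac{(-is/2)^n}{n!}\oint\Big[U'^{2n}\,\partial_E^np-2n\,U''U'^{2n-2}\,\partial_E^{n-1}p\Big]dx .$$

Since $\partial_xp=-U'\partial_Ep$, integration by parts gives

$$\oint U''U'^{2n-2}\,\partial_E^{n-1}p\,dx=\frac1{2n-1}\oint U'^{2n}\,\partial_E^np\,dx=\frac{\partial_E^{n-1}J_n}{2n-1}. \tag{13}$$

Therefore, with $\mathcal S_0$ the unperturbed action,

$$\mathcal S-\mathcal S_0=\sum_{n\ge1}\frac{(-1)^{n-1}}{2n-1}\,\frac{(is/2)^n}{n!}\,\partial_E^{n-1}J_n . \tag{14}$$

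We compare this with the linear-coupling model, solved with all its correlated processes included. In that model $\ln\mathcal F$ has only one phonon diagram, a single bridge. With the static compliance again omitted, $V_{\rm eff}=U-\frac{is}2U'^2$, and

$$\mathcal S_{lin}-\mathcal S_0=\sum_{n\ge1}\frac{(is/2)^n}{n!}\,\partial_E^{n-1}J_n . \tag{15}$$

The common first term gives $2W=sJ_1/\hbar$, which is the known slow limit of the EBA. Only odd $n$ contribute to the imaginary parts. Thus, **for every potential, the $T_s^n$ term of the exponent with full coupling is $1/(2n-1)$ times the corresponding term with linear coupling.** Equivalently,

$$W(T_s)=\int_0^1\frac{dx}{x^2}\,W_{lin}(x^2T_s),\qquad 2T_s\frac{\partial W}{\partial T_s}-W=W_{lin}. \tag{16}$$

Simultaneous multiphonon vertices are small compared with the leading term [8]. They are, however, of the same order as the correlation corrections, and they remove four fifths of the first one.

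Restoring Eq. (11), we obtain

$$2W=\frac s\hbar J_1[U_*]+\frac1{2\hbar^2}\int\!dt\;\mathrm{Re}\!\int\!dt'\,V_{ab}V_{cd}\,C_{ac}(t')C_{bd}(t')-\frac{s^3}{120\hbar}\,\partial_E^2J_3+\dots \tag{17}$$

Here $J_1[U_*]$ is evaluated in $U_*=\langle V\rangle-\frac12V_a\chi_{ab}V_b$, and the vertices are taken on the trajectory at time $t$. Equation (17) contains all corrections of relative order $\mu$, $\beta^2\sigma^2$ and $g^2$. In applications its lowest-order term can be replaced by the full quantum EBA sum, which is the exact term of second order in the displacements at any collision time.

The derivation is asymptotic and proceeds order by order. For analytic $U$ the series (14) converges at small $s$, and beyond its radius of convergence we use the analytic continuation (10). We have no uniform remainder bound, and we have not excluded other complex saddle points at large $g$. For linear coupling, the continuation is checked below against an exact quantum solution.

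## 3. The effect of the potentials and of the collision time on the DWF

We now take in turn the three interactions considered in Ref. [4].

**(i) The exponential potential, $U=U_0e^{-\beta z}$.** Let $F=-\partial_zV_{\rm eff}$ and $\varepsilon=E-p^2/2m$, where $p$ is now the momentum on the stationary path. Equation (9) reads $\varepsilon=F/\beta+isF^2/2$. Using Eq. (8) and $dp=F\,dt$, we find

$$\partial_s\mathcal S=\frac i2\int_{-p_0}^{p_0}F\,dp,\qquad F=\frac{\sqrt{1+2is\beta^2\varepsilon}-1}{is\beta}. \tag{18}$$

Put $b=\sqrt{2ig}$ and $\kappa=k_z/\beta$. The integral gives $b\,\partial_b\mathcal S=\hbar\kappa\,[(b+b^{-1})\arctan b-1]$. Integrating once more,

$$\boxed{\;2W=2\kappa\;\mathrm{Im}\Big[\Big(b-\frac1b\Big)\arctan b-\ln(1+b^2)\Big]=\frac43\kappa g\Big(1-\frac4{35}g^2+\dots\Big)\;} \tag{19}$$

The real part of $F$ is $\beta\varepsilon/\mathrm{Re}\sqrt{1+2is\beta^2\varepsilon}$, which is positive and decreases with $s$. The exponent (19) is therefore increasing and concave in $T_s$, and it lies below the EBA line. The singularity at $b^2=-1$ shows that its power series in $T_s$ diverges for $g>1/2$.

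By Eq. (16), the linear-coupling model gives instead

$$2W_{lin}=2\kappa\;\mathrm{Im}\Big[\ln(1+b^2)+\frac2b\arctan b\Big]. \tag{20}$$

This can be checked independently. With linear coupling and a frequency-independent $X=is$, Eq. (7) is exact, and $V_{\rm eff}$ is a Morse potential with a complex coefficient. The solution that decays into the crystal is $Y^{-1/2}W_{-\nu,i\kappa}(Y)$, where $W_{-\nu,i\kappa}$ is the Whittaker function and

$$Y=\frac{2mU_0\,e^{-\beta z}}{\nu\hbar^2\beta^2},\qquad \nu=\frac{\kappa\,e^{i\pi/4}}{\sqrt{2g}} .$$

Its small-$Y$ form [19] gives the exact quantum result

$$e^{-2W_{lin}}=\left|\nu^{2i\kappa}\,\frac{\Gamma(\frac12+\nu-i\kappa)}{\Gamma(\frac12+\nu+i\kappa)}\right|^2 . \tag{21}$$

Since $\mathrm{Re}(\nu\pm i\kappa)>0$, Stirling's formula applies as $\kappa\to\infty$, and it reduces Eq. (21) to Eq. (20) at every $g$. Table 1 shows that the EBA is much closer to the full interaction than to the linear model from which it is derived.

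**Table 1.** Exponents (19) and (20), divided by the EBA value $4\kappa g/3$.

| $g$ | 0.25 | 0.5 | 1 | 2 |
|---|---|---|---|---|
| Full coupling | 0.993 | 0.976 | 0.930 | 0.842 |
| Linear coupling | 0.967 | 0.894 | 0.738 | 0.532 |

**(ii) The Morse potential with both components vibrating.** We write $U=D(y^2-1)$, with $y=e^{-\alpha(z-z_0)}-1$, and set $\beta=2\alpha$, $\gamma=\sqrt{E/D}$ and $R=\sqrt{1+\gamma^2}$. On the trajectory $y=R\cos\phi$, with $|\phi|<\phi_0=\pi-\arctan\gamma$. The force is $\beta Dy(1+y)$, and $dt=d\phi/[\alpha(1+y)\sqrt{2D/m}]$. Hence

$$J_n=(\beta D)^{2n-1}\sqrt{2mD}\int_{-\phi_0}^{\phi_0}y^{2n}(1+y)^{2n-1}d\phi . \tag{22}$$

Every coefficient in Eq. (14) is thus elementary. The required integrals $I_n=\int y^nd\phi$ follow from

$$I_0=2\phi_0,\qquad I_1=2\gamma,\qquad nI_n=(n-1)R^2I_{n-2}+2(-1)^{n-1}\gamma .$$

Because the integrand of Eq. (22) vanishes at $y=-1$ to order $2n-1$, the energy derivatives produce no boundary terms. The first derivative multiplies $I_n$ by $n/2DR^2$, and the second multiplies it by $n(n-2)/4D^2R^4$.

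**(iii) The Morse potential with only the repulsion vibrating.** Here the vibrating force is $\beta D(1+y)^2$. This model violates Eq. (2), because a translation of the crystal leaves the attraction behind. We therefore treat it only at lowest order.

To compare the three models, we match the value and slope of the exponential potential to those of the Morse potential at the turning point. The lowest-order exponents are then $(s/\hbar)\,2\alpha D\sqrt{2mD}\;j$, with

$$j_{\rm(i)}=\tfrac43\gamma R(1+R),\qquad j_{\rm(ii)}=\tfrac43\gamma^3+\gamma+R^2\phi_0,\qquad j_{\rm(iii)}=\tfrac43\gamma^3+5\gamma+(3R^2+2)\phi_0 . \tag{23}$$

At all energies $j_{\rm(i)}<j_{\rm(ii)}<j_{\rm(iii)}$. The second inequality is evident. For the first, note that

$$j_{\rm(ii)}-j_{\rm(i)}=\Big[\frac\pi2R^2-\frac43\gamma R\Big]+\Big[R^2\arctan\frac1\gamma-\frac\gamma3\Big].$$

Both brackets are positive, since $\gamma<R$ and $\arctan(1/\gamma)>\gamma/R^2$.

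The cut-off $Q_c$ appears neither in Eq. (23) nor anywhere in the series (14). It enters only through $\mathcal V-U$, at relative order $\mu$ and $\beta^2\sigma^2$. The possibility of fitting any of the potentials by varying $Q_c$ [4] therefore disappears as the collision becomes slow.

To estimate the corrections in Eq. (17) for potential (ii), we attach it to a single vertical coordinate with a Debye spectrum and set $v=0$. This omits the lateral form factors. The three corrections then arise as follows.

- The static bridge is also a rigid shift, so $is\to\chi_0+is$ in Eq. (14). This adds $-\chi_0s\,\partial_EJ_2/6\hbar$ to $2W$.
- At high temperature $\mathrm{Re}\int C^2dt=\hbar s\sigma^2$, so the two-phonon term is $(s\sigma^2/2\hbar)\int U''^2dt$.
- Thermal averaging replaces $D$ by $De^{-\alpha^2\sigma^2}$.

With $j=j_{\rm(ii)}=I_2+I_3$, the relative changes of the exponent are

$$
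\begin{aligned}
\Delta_\chi&=-\frac{\beta^2D\chi_0}{12R^2j}\,(4I_4+15I_5+18I_6+7I_7),\\
\Delta_\sigma&=\frac{\alpha^2\sigma^2}{2j}\Big[I_0+5I_1+8I_2+4I_3-3j+\frac{\gamma^2}{R^2}(2I_2+3I_3)\Big],\\
\Delta_s&=-\frac{(\beta^2Ds)^2}{480R^4j}\,(24I_6+175I_7+480I_8+630I_9+400I_{10}+99I_{11}).
\end{aligned}\tag{24}
$$

Here $\Delta_\sigma$ combines the two-phonon term and thermal averaging. As $D\to0$, the three expressions reduce to $-2\mu/5$, $\beta^2\sigma^2/2$ and $-4g^2/35$.

Table 2 evaluates Eqs. (23) and (24) for the collision conditions of Figs. 1 and 2 of Ref. [4]. We use the Debye temperature of 290 K adopted there, and the representative He-Cu values $D=6.35$ meV and $\alpha=1.05$ Å$^{-1}$.

**Table 2.** Slow-collision estimates for He→Cu(001) at $T_s=300$ K.

| $E_i$, $\theta_i$ | $j_{\rm(i)}/j_{\rm(ii)}$ | $j_{\rm(iii)}/j_{\rm(ii)}$ | $\Delta_\chi$ | $\Delta_\sigma$ | $\Delta_s$ |
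|---|---|---|---|---|---|
| 63 meV, 39° | 0.88 | 2.15 | −4.2% | +2.4% | −1.3% |
| 21 meV, 31.8° | 0.78 | 2.82 | −2.4% | +2.7% | −0.4% |

He is too light for the slow limit to be accurate at these energies. On an exponential wall, the mean square frequency of the force is $(\beta v_z)^2/5$, where $v_z=p_0/m$. The squared form factor $e^{-Q^2/Q_c^2}$ of the vertical coupling then lowers the Debye-model exponent by the fraction $\frac2{15}(\beta v_z/cQ_c)^2$, to first order. For $\hbar cQ_c\approx12.4$ meV, this is about 30% and 12% in the two rows. We therefore need to know how the corrections change with the collision time.

For this purpose we take a different limit of Eq. (3), namely $\hbar\to0$ at fixed $X$, that is, at fixed $\hbar/T_s$. The phonon average is a Gaussian integral with covariance $-i\hbar X$. For any collision time the leading exponent is again $2\,\mathrm{Im}\,\mathcal S/\hbar$, where now

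$$\mathcal S=\operatorname*{ext}_{\mathbf r,\,u}\Big\{\int\Big[\frac m2\dot{\mathbf r}^2+E_i-V(\mathbf r,u)\Big]dt-\frac12\iint u\,X^{-1}u\;dt\,dt'\Big\}. \tag{25}$$

We evaluate this for $V=U_0e^{-\beta(z-u)}$, with an arbitrary spectrum $X(\Omega)$ into which the cut-off and the Doppler shift may be absorbed.

Write the normal kinetic term as $-\dot pz-p^2/2m$, up to boundary terms, and put $z=x+u$. Stationarity in $x$ and $u$ gives $\dot p=\beta U(x)\equiv F$ and $u=-X*F$. With $p$ as the integration variable, the action becomes

$$\int dp\,\Big[\frac\varepsilon F+\frac1\beta\Big(\ln\frac F{\beta U_0}-1\Big)\Big]+\frac12\iint dp\,dp'\,X\big(t(p)-t(p')\big).$$

We next put $p=p_0\tanh\zeta$ and $t=\tau[\zeta+\xi(\zeta)]$, with $\tau=2/\beta v_z$. We also define $q=\operatorname{sech}^2\zeta$, $\eta=d\xi/d\zeta$ and $K(\zeta)=\beta^2E\tau X(\tau\zeta)$. Then $F=\beta\varepsilon/(1+\eta)$, and

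$$\frac{\mathcal S-\mathcal S_0}{\hbar\kappa}=\operatorname*{ext}_\xi\Big\{\int q\,[\eta-\ln(1+\eta)]+\frac12\iint q_1q_2\,K(\zeta_1-\zeta_2+\xi_1-\xi_2)\Big\}. \tag{26}$$

To first order in $K$, the stationary point obeys $(q\eta)'=qw'$, where $w=K*q$. By stationarity, this first-order solution determines the action through third order:

$$2W=2\kappa\,\mathrm{Im}\int d\zeta\,\Big[\frac12qw-\frac12q\eta^2-\frac13q\eta^3+\frac12q\xi^2w''+\frac12(q\xi)'\,K*(q\xi)'+\dots\Big]. \tag{27}$$

For an impulsive collision $w$ is constant and $\eta=0$. All the corrections then vanish, and Eq. (1) is recovered. For a slow collision $K=(\mu+ig)\delta(\zeta)$, so that $\eta=(\mu+ig)q/2$. Equation (27) then gives $2W=\frac43\kappa g\,(1-\frac25\mu-\frac4{35}g^2+\dots)$, in agreement with the diagrammatic results above.

An intermediate case can also be worked out. We keep the compliance constant and multiply the noise spectrum by $\tanh(\pi\Omega\tau/2)/(\pi\Omega\tau/2)$. Then $K=\mu\,\delta(\zeta)+ig\,k(\zeta)$, with $k=(2/\pi^2)\ln\coth|\zeta/2|$ and $k*q=(2/\pi)\operatorname{sech}\zeta$. The lowest-order exponent falls by 25%, which is comparable to the reduction for He at 63 meV.

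The parts of $\eta$ and $\xi$ proportional to $ig$ are $a\operatorname{sech}\zeta$ and $a\varphi$, where $a=2/3\pi$ and $\sin\varphi=\tanh\zeta$. Per unit $(ig)^3$, the first two cubic integrals in Eq. (27) are $-a^2/12$ and $a^2(7/32-\pi^2/48)$.

For the third integral we use $k'=-2/(\pi^2\sinh\zeta)$, which acts as a finite Hilbert transform in the variable $\sin\varphi$. For $h=\sum h_n\cos n(\frac\pi2-\varphi)$, this gives $\int h'\,k*h'\,d\zeta=\sum nh_n^2$. Here $h=\varphi\cos^2\varphi$, whose nonzero coefficients are

$$h_n=\frac1\pi\Big[\frac2{n^2}-\frac1{(n-2)^2}-\frac1{(n+2)^2}\Big],\qquad n\ \text{odd}.$$

The sum is $0.2848$, so the three integrals add up to $0.0722\,a^2$. Including the quadratic term, we obtain

$$2W=\kappa g\,\Big(1-\frac\mu4-0.0065\,g^2+\dots\Big). \tag{28}$$

In this example the finite collision time reduces the recoil correction moderately. At equal EBA exponent, it reduces the cubic correction tenfold. This suggests that Table 2 overestimates $\Delta_\chi$ and $\Delta_s$ for He, although we have not proved that it is an upper bound.

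## 4. Conclusions

We have obtained the Debye-Waller exponent of slow atom-surface collisions without linearizing the interaction and without neglecting correlations between phonon exchanges. The result, Eq. (10), holds in three dimensions for static potentials with or without a well. It reduces to the EBA at lowest order. Translational invariance allows the coupling to long-wavelength phonons to be summed completely, and it yields the potential-independent relation (16) between full and linear coupling.

For the exponential potential the sum is the elementary function (19), which extends beyond the radius of convergence of the series in $T_s$. For the Morse potential every coefficient is elementary. The cancellation between correlated and nonlinear processes explains, in the slow regime, why the EBA can describe the real interaction better than the exact solution of the linear model does.

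These results also sharpen the comparison of potentials made in Ref. [4]. In slow collisions the three models are strictly ordered at lowest order, and their differences cannot be absorbed into $Q_c$. Of the two Morse models, only the one with both components vibrating satisfies the symmetry on which the summation rests.

The closed forms are best suited to Ne, Ar and Kr beams at temperatures where $k_BT_s\gg\hbar/\tau$. For He→Cu(001) they provide estimates rather than a new comparison with the measured intensities. We have not calculated the simultaneous two-phonon term at intermediate collision times, and we have not included anharmonicity or defects. Within these limits, the processes omitted from the EBA change the room-temperature exponent by a few per cent. This is well below the differences between the model potentials, and it supports the parameter-free interpretation of the Cu(001) data given in Ref. [4].
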